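\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fr}{\mathfrak}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Only lowest-weight systems have Bell states:
a complete classification for semisimple Lie group symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pure states that remain unentangled when a system with a
semisimple Lie symmetry group is split into two subsystems of the same
symmetry. The group may be noncompact, the unitary representations may
belong to any series, and no regularity of the states is assumed.
Such Bell states exist only if both subsystems carry lowest-weight
representations and the original system is their Cartan component.
The Bell states are then read off from the Dynkin diagram. They include
the generalized coherent states, and we determine exactly when there are
no others. For compact groups we also show that any state violates the
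CHSH inequality by at least an explicit constant times the fourth power
of its distance from the Bell states. This power cannot be lowered in
general.
\end{abstract}

\maketitle

A pure state of two parties obeys every Bell inequality
\cite{Bell,CHSH} precisely when it is a product state \cite{Gisin}.
This gives a test of classicality for a single system $A$: let it split
into parts $B$ and $C$, and ask whether the parts are entangled. A pure
state of $A$ that passes the test is called a Bell state \cite{MRS}. For
a field mode divided by a beam splitter, the theorem of Aharonov
\emph{et al.} \cite{AFLP} identifies the Bell states with the Glauber
coherent states (CS).

Brif, Mann, and Revzen \cite{BMR} carried the question over to semisimple
Lie groups. They concluded that the Bell states are exactly the
generalized CS of Perelomov and Gilmore \cite{Per}. Their argument
assumes that the three systems have lowest-weight states and that the
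lowest-weight state of $A$ factorizes. The continuous series of
noncompact groups are explicitly left out. Moreover, as we recall below,
the uniqueness claim needs a further hypothesis already for SU(3).

For finite-dimensional representations, much is known from
representation theory. The Kostant--Lichtenstein theorem \cite{Lich}
characterizes the CS as the states $u$ for which $u\otimes u$ lies in the
top (Cartan) component of the tensor square. Baur \cite{Baur} studied the
Cartan component of two different representations. She characterized
cases in which all its product vectors are coherent, and showed that
this is typical but not universal. These arguments rely on an extremal
eigenvalue of the Casimir operator, which is unavailable for a general
unitary representation of a noncompact group. In that setting Kobayashi
and Oshima \cite{KO} proved, for simple groups, that a tensor product of
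infinite-dimensional irreducible representations is discretely
decomposable only if both are highest-weight or both are lowest-weight
representations. Other tensor products can still have discrete
components, as do products of principal or complementary series of
SL(2,$\mathbb R$) \cite{Repka}. A Bell state in such a component need not
a priori be even a differentiable vector.

In the present paper we settle the problem for all unitary
representations of all connected semisimple Lie groups. Statement (I)
below lists the Bell states, and (II) says when all of them are coherent.
Statement (III) shows that irreducibility of the subsystems need not be
assumed, and (IV) makes the classification quantitative for compact
groups. The finite-dimensional cases of (I) and (II) overlap with
Ref.~\cite{Baur}, and we claim no priority for them. To our knowledge the
general case, (III), and (IV) are new.

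We begin by fixing notation \cite{Knapp}. Let $G$ be a connected real
semisimple Lie group, possibly with infinite center. Its complexified Lie
algebra is $\fr g$, with conjugation $X\mapsto\bar X$ and Killing form
$K$. A unitary representation $T$ of $G$ is \emph{locally faithful} if no
simple factor of $G$ acts trivially. We call a Cartan--Weyl basis
$\{H_i,E_\alpha\}$ \emph{compact} if its Cartan subalgebra $\fr h$ is the
complexified Lie algebra of a subgroup that is compact modulo the center.
Then $\bar E_\alpha\propto E_{-\alpha}$. The root $\alpha$ is compact or
noncompact according as $E_{\pm\alpha}$ generate a real form su(2) or
su(1,1). The simple roots $\alpha_1,\dots,\alpha_r$ are the nodes of the
Dynkin diagram $\Pi$.

An irreducible unitary representation on $\cH$ is a \emph{lowest-weight}
representation in such a basis if it has an analytic unit vector
$w=|\Lambda,-\Lambda\rangle$ of weight $-\Lambda$ with
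\begin{equation}
E_{-\alpha}w=0,\qquad \alpha>0 .
\end{equation}
The generalized CS are the vectors $T(g)w$, up to phase. The dense
subspace $M=U(\fr g)w$ is the algebraic sum of the weight spaces of
$\cH$. These are finite dimensional, and their weights are
\begin{equation}
-\Lambda+\sum_i n_i\alpha_i,\qquad n_i=0,1,2,\dots .
\label{weights}
\end{equation}
The label $\Lambda(\alpha_i^\vee)$ vanishes if and only if
$E_{\alpha_i}w=0$. The nodes with nonzero label form the \emph{support}
$\sigma$ of $\Lambda$.

For $S\subset\Pi$, let $\fr l_S$ be spanned by $\fr h$ and the $E_\alpha$
with $\alpha$ in the span of $S$, and put
\begin{equation}
V^S=U(\fr l_S)\,w .
\end{equation}
This is the sum of the weight spaces with $n_i=0$ for all
$\alpha_i\notin S$. The simple ideals of $\fr l_S$ correspond to the
connected components of $S$. Such an ideal annihilates $V^S$ exactly when
its component does not meet $\sigma$. For SU(2) and spin $j>0$, for
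example, $w=|j,-j\rangle$, the diagram is a single node with label $2j$,
and $V^\emptyset$ is the line through $w$.

Suppose that the lowest-weight representation is locally faithful. If
$\alpha$ is noncompact, $E_\alpha$ and $E_{-\alpha}$ cannot both be
locally nilpotent on $M$. Otherwise $M$ would be a sum of
finite-dimensional unitary su(1,1) modules, which are trivial. This has
two consequences. First, every noncompact simple root lies in $\sigma$.
Second, the Cartan subalgebra and the ordering of roots in which $\cH$
has a lowest weight are unique up to conjugation by $G$. Indeed, after a
conjugation two such choices have the same $\fr h$ and the same positive
compact roots \cite{Knapp}. They then have the same $M$, so no noncompact
root can be positive for one and negative for the other.

We now describe the splitting. Let $\cH_B$ and $\cH_C$ carry irreducible
unitary representations of $G$. The requirement that both subsystems
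have the symmetry $G$ means that both representations are locally
faithful. A splitting identifies $\cH_A$ with an irreducible invariant
subspace
\begin{equation}
\cH_A\subset\cH_B\otimes\cH_C ,\qquad T_A(g)=T_B(g)\otimes T_C(g),
\end{equation}
and the Bell states are the unit vectors $u\otimes v$ in $\cH_A$. If $B$
and $C$ have lowest-weight vectors $w_B$ and $w_C$ in the same basis,
then $w_B\otimes w_C$ generates an irreducible subspace with
$\Lambda_A=\Lambda_B+\Lambda_C$, the \emph{Cartan component}. For spins
it is the component $j_A=j_B+j_C$. We call a set $S\subset\Pi$
\emph{admissible} if none of its connected components meets both supports
$\sigma_B$ and $\sigma_C$. An admissible set contains only compact roots,
so $V_B^S$ and $V_C^S$ are finite dimensional. The main result is the
following.

\medskip
(I) \emph{A splitting has a Bell state if and only if $\cH_B$ and $\cH_C$
are lowest-weight representations in a common compact basis and $\cH_A$
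is their Cartan component. In any such basis the Bell states are exactly
the unit vectors}
\begin{equation}
T_B(g)u\otimes T_C(g)v,\qquad u\in V_B^S,\quad v\in V_C^S ,
\label{bell}
\end{equation}
\emph{where $g\in G$ and $S$ is admissible.}
\medskip

We first check that the vectors (\ref{bell}) belong to the Cartan
component. Let $\fr l_B$ be the sum of the simple ideals of $\fr l_S$
whose components meet $\sigma_B$, and define $\fr l_C$ likewise. Since
$S$ is admissible, $\fr l_B$ annihilates $V_C^S$ and $\fr l_C$
annihilates $V_B^S$. Therefore
\begin{equation}
V_B^S\otimes V_C^S=U(\fr l_B)\,U(\fr l_C)\,(w_B\otimes w_C).
\label{suff}
\end{equation}
The right-hand side lies in the Cartan component, and so do its
translates by $G$. The choice $S=\emptyset$ gives the factorization of
the CS found in Ref.~\cite{BMR}.

We turn to the converse, which takes four steps. Let $u\otimes v$ be a
Bell state of an arbitrary splitting.

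In the first step we derive an algebraic equation for $u$ and $v$. The
generators need not be defined on these vectors within the Hilbert space.
We therefore regard $u$ and $v$ as distribution vectors, that is, as
functionals on the smooth vectors $f$. On such functionals $\fr g$ acts
by $\langle f|Xu\rangle=-\langle\bar Xf|u\rangle$. Let $X_a$ and $X^a$ be
real bases of $\fr g$, dual with respect to $K$. The Casimir operator
${\cal C}=\sum_aX_aX^a$ acts as a real number on the smooth vectors of an
irreducible unitary representation \cite{Warner}. Call these numbers
$c_A$, $c_B$, $c_C$. If $f\in\cH_B$ and $f'\in\cH_C$ are smooth, so is
$f\otimes f'$. The projector $P$ onto $\cH_A$ commutes with $G$, so
\[
\langle{\cal C}(f\otimes f')|u\otimes v\rangle
=c_A\langle f\otimes f'|u\otimes v\rangle .
\]
Expanding ${\cal C}$ on the tensor product, we obtain
\begin{equation}
\sum_aX_au\otimes X^av=\kappa\,u\otimes v ,
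\label{casimir}
\end{equation}
with $\kappa=(c_A-c_B-c_C)/2$. This is an identity in the algebraic
tensor product of two $\fr g$-modules.

In the second step we analyze Eq.~(\ref{casimir}) by pure algebra.
Consider the parabolic subalgebras $\fr q\subset\fr g$ whose nilradical
$\fr n$ annihilates both $u$ and $v$. The pair $\fr q=\fr g$, $\fr n=0$
qualifies, so we may choose a minimal such $\fr q$. Let $\fr l$ be any
Levi factor of $\fr q$, with center $\fr z$ and semisimple part $\fr l'$.
We claim that:

(a) each simple ideal of $\fr l$ annihilates $u$ or $v$;

(b) $\fr z$ has subspaces $\fr z_B$ and $\fr z_C$, each the orthogonal
complement of the other in $\fr z$, such that $u$ is an eigenvector of
$\fr z_B$ and $v$ is an eigenvector of $\fr z_C$.

To prove this, write $\fr g=\fr n\oplus\fr l\oplus\fr n^{\rm op}$. The
form $K$ is nondegenerate on $\fr l$ and pairs $\fr n$ with the opposite
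nilradical $\fr n^{\rm op}$. The terms of (\ref{casimir}) containing a
factor from $\fr n$ vanish. Hence (\ref{casimir}) also holds with dual
bases $Y_a$, $Y^a$ of $\fr l$. In the rest of this step, $\perp$ denotes
the orthogonal complement in $\fr l$. Define the subalgebras
\[
\fr a=\{Y\in\fr l:Yu\in\mathbb Cu\},\qquad
\fr a_0=\{Y\in\fr l:Yu=0\},
\]
and define $\fr b$, $\fr b_0$ in the same way from $v$. For a linear
functional $\ell$ on the first module put
$Y_\ell=\sum_a\ell(Y_au)Y^a$. Then
\[
K(Y_\ell,Y)=\ell(Yu),\qquad Y_\ell\,v=\kappa\,\ell(u)\,v .
\]
As $\ell$ varies, $Y_\ell$ runs over $\fr a_0^\perp$. If we require
$\ell(u)=0$, it runs over $\fr a^\perp$. Consequently
\begin{equation}
\fr a_0^\perp\subset\fr b,\qquad \fr a^\perp\subset\fr b_0 .
\label{perp}
\end{equation}

Let $\fr s\subset\fr b$ be the subalgebra generated by $\fr a_0^\perp$.
Since $\fr a_0$ is an ideal of $\fr a$ and $K$ is invariant, $\fr a$
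normalizes $\fr a_0^\perp$ and hence $\fr s$. Thus $\fr c=\fr a+\fr s$ is
a subalgebra, and (\ref{perp}) gives
\begin{equation}
\fr c^\perp\subset\fr a^\perp\cap\fr a_0\subset\fr a_0\cap\fr b_0
\subset\fr c .
\label{coiso}
\end{equation}

Suppose that $\fr c+\fr z\ne\fr l$. Then
$\fr c\subset\fr z\oplus\fr m$ for some maximal proper subalgebra $\fr m$
of $\fr l'$. The space $\fr m^\circ=(\fr z\oplus\fr m)^\perp$ is a
nonzero subspace of $\fr l'$ contained in $\fr c^\perp$. By (\ref{coiso})
it lies in $\fr m$. It is then an ideal of $\fr m$ on which $K$ vanishes,
so it is solvable by Cartan's criterion. Thus $\fr m$ is not semisimple.
By the Morozov--Karpelevich theorem, a maximal proper subalgebra of a
complex semisimple Lie algebra is semisimple or parabolic \cite{Morozov}.
Hence $\fr m$ is parabolic, and $\fr m^\circ$ is its nilradical. By
(\ref{coiso}), $\fr m^\circ$ annihilates $u$ and $v$. The parabolic
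subalgebra $\fr z+\fr m+\fr n$, with nilradical $\fr m^\circ+\fr n$, then
contradicts the minimality of $\fr q$.

We conclude that $\fr a+\fr s+\fr z=\fr l$, so $\fr s$ is an ideal of
$\fr l$. It is therefore the sum of $\fr z_C=\fr s\cap\fr z$ and of some
simple ideals. These simple ideals lie in $[\fr b,\fr b]\subset\fr b_0$.
The other simple ideals, together with $\fr z_B=\fr z\cap\fr z_C^\perp$,
lie in $\fr s^\perp\subset\fr a_0$. This proves (a) and (b).

In the third step we use unitarity to show that $\fr l$ is of compact
type. Let
\[
\fr p_u=\{X\in\fr g:Xu\in\mathbb Cu\}.
\]
We need two properties of $\fr p_u$, which hold equally for $\fr p_v$:
\begin{align}
&X,\bar X\in\fr p_u,\ X\ne0&&\Longrightarrow\quad K(X,\bar X)<0,
\label{neg}\\
&X\in\fr p_u,\ [X,\bar X]=0&&\Longrightarrow\quad \bar X\in\fr p_u .
\label{normal}
\end{align}

For (\ref{neg}), note that $|\langle u|T_B(g)|u\rangle|^2$ is a matrix
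element of $T_B\otimes\bar T_B$, a representation of the adjoint group.
No noncompact simple factor has an invariant vector in it. Such a vector
would be a Hilbert--Schmidt operator commuting with that factor. It would
give a finite-dimensional, hence trivial, subrepresentation of the
factor, and by irreducibility the factor would act trivially on all of
$\cH_B$. The Howe--Moore theorem \cite{HM} says that, in the absence of
such invariant vectors, matrix elements vanish at infinity. The
stabilizer of the ray of $u$ in the adjoint group is therefore compact,
and $K$ is negative definite on its Lie algebra. The real and imaginary
parts of $X$ belong to this Lie algebra, because smooth vectors form a
core for each self-adjoint generator. This proves (\ref{neg}).

For (\ref{normal}), write $X=X_1+iX_2$ with commuting real $X_1,X_2$, and
let $Xu=i(\mu_1+i\mu_2)u$ with real $\mu_1,\mu_2$. For smooth $f$, the
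function
\[
e^{-i(s\mu_1+t\mu_2)}\langle f|T_B(e^{sX_1+tX_2})|u\rangle
\]
is smooth, bounded, and annihilated by $\partial_s+i\partial_t$. It is
constant by Liouville's theorem. Thus $u$ is an eigenvector of both $X_1$
and $X_2$.

Now $\fr q\cap\bar{\fr q}$ contains a Cartan subalgebra
$\fr h=\bar{\fr h}$ of $\fr g$ \cite{Wolf}. We take for $\fr l$ the Levi
factor containing $\fr h$. Conjugation permutes the root spaces. By (a),
every root space of $\fr q$ lies in $\fr p_u$ or in $\fr p_v$, and those
of $\fr n$ lie in both. Suppose that a root vector $E\in\fr n$ had
$\bar E\in\fr q$. Then (\ref{neg}), for $u$ or for $v$, would give
$K(E,\bar E)<0$. This is impossible, since $\fr n$ is orthogonal to
$\fr q$. Counting roots, we find
\begin{equation}
\bar{\fr n}=\fr n^{\rm op},\qquad \bar{\fr l}=\fr l .
\end{equation}

Let $\fr l_k$ be a simple ideal of $\fr l$, say
$\fr l_k\subset\fr p_u$. If $\bar{\fr l}_k\ne\fr l_k$, the two ideals
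commute and are orthogonal. Then (\ref{normal}) and (\ref{neg})
contradict each other for any nonzero $X\in\fr l_k$. So
$\bar{\fr l}_k=\fr l_k$, and by (\ref{neg}) $K$ is negative definite on
its real part.

For the center, (\ref{normal}) shows that $\fr z\cap\fr p_u$ is stable
under conjugation. By (\ref{neg}), $K$ is negative definite on its real
part. Its orthogonal complement in $\fr z$ is also stable under
conjugation, and by (b) it lies in $\fr p_v$. So $K$ is negative definite
on the real part of the complement too, and hence on the real part of the
whole of $\fr l$.

In particular the real part of $\fr l'$ generates a compact group $L'$.
The real part of $\fr h$ is stable under some Cartan involution
\cite{Knapp}, and $K$ is positive on the $-1$ eigenspace of that
involution. So $\fr h$ has no component in this eigenspace and defines a
compact Cartan--Weyl basis. We order the roots so that $\fr n$ is spanned
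by lowering operators. Then $\fr l=\fr l_S$ for a set $S$ of compact
simple roots.

In the fourth step we locate the lowest weights. Let $F\subset\cH_B$
consist of the vectors annihilated by $\fr n$ in the sense of
distributions. It is a closed subspace containing $u$. It is invariant
under $L'$ and under the subgroup generated by the real part of $\fr h$.
This subgroup is a torus modulo the center of $G$, and the center acts by
scalars. Hence $F$ is the closed span of its weight vectors.

A nonzero joint eigenspace of $\fr z$ in $F$ is $L'$-invariant, so it
contains a finite-dimensional irreducible $L'$-module. The lowest vector
$w_B$ of this module is a weight vector annihilated by every
$E_{-\alpha}$ with $\alpha>0$. Consider the real basis of $\fr g$ formed
by a real basis of $\fr h$ and the elements $E_\alpha+\bar E_\alpha$,
$i(E_\alpha-\bar E_\alpha)$, $\alpha>0$. The sum of its squares is a
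quadratic expression in $\fr h$ plus
\[
2\sum_{\alpha>0}(E_\alpha\bar E_\alpha+\bar E_\alpha E_\alpha),
\]
so it has $w_B$ as an eigenvector. Such a sum of squares is essentially
self-adjoint on the smooth vectors, and by Nelson's theorem its
eigenvectors are analytic vectors of the representation
\cite{Nelson,Warner}. Thus $\cH_B$ is a lowest-weight representation.

The weight vectors of $F$ now belong to $M_B=U(\fr g)w_B$. By the
Poincar\'e--Birkhoff--Witt theorem,
\[
M_B=V_B^S\oplus\bar{\fr n}M_B ,
\]
and the two summands are orthogonal because their weights differ. A
vector annihilated by $\fr n$ is orthogonal to $\bar{\fr n}M_B$. Hence
$F\subset V_B^S$ and $u\in V_B^S$. In the same way $\cH_C$ is a
lowest-weight representation and $v\in V_C^S$.

The $\fr l$-modules $V_B^S$ and $V_C^S$ are irreducible. A simple ideal
that annihilates one nonzero vector of such a module annihilates all of
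it. By (a), therefore, $S$ is admissible. Equation (\ref{suff}) puts
$u\otimes v$ in the Cartan component, which must then coincide with the
irreducible space $\cH_A$. Finally, the Cartan subalgebra and the
ordering that we constructed are conjugate under $G$ to any others in
which $\cH_B$ has a lowest weight. This conjugation supplies the element
$g$ in (\ref{bell}), and the proof of (I) is complete.

A noncompact simple group has nontrivial unitary lowest-weight
representations only if it is of Hermitian type \cite{HC}. So for the
Lorentz group, the de Sitter group SO$_0$(4,1), and SL($n,\mathbb R$)
with $n\ge3$, every pure state of every splitting violates a Bell
inequality. For SU(1,1) and its covers, the same holds whenever a
subsystem belongs to the principal or complementary series. For spins it
holds whenever $j_A<j_B+j_C$.

We can now decide when the CS are the only Bell states. Let $R_B$ be the
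union of those connected components of $\Pi\setminus\sigma_C$ that meet
$\sigma_B$. Define $R_C$ by exchanging $B$ and $C$.

\medskip
(II) \emph{In a Cartan component, all Bell states are CS if and only if
the following holds for both $X=B$ and $X=C$. Either $R_X$ is empty, or
it is connected and the labels of $\Lambda_X$ on it are those of the
defining representation of {\rm SU($n$)}, of its dual, or of the defining
representation of {\rm Sp($2n$)}.}
\medskip

Suppose that the condition holds, and let $S$ be admissible. The
components of $S$ meeting $\sigma_B$ lie in $R_B$. If there are any, they
form a single initial segment of the chain $R_B$, beginning at its one
labelled end node. The compact group generated by $\fr l_B$ then acts on
$V_B^S$ as SU($m$) or Sp($2n$) in a defining representation or its dual.
It is transitive on the rays of $V_B^S$ and fixes $V_C^S$ pointwise. The
same holds with $B$ and $C$ exchanged, so every state (\ref{bell}) is
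coherent. In particular this is so when $\sigma_B=\sigma_C$, since $R_B$
and $R_C$ are then empty.

Conversely, suppose that all Bell states are coherent and that $R=R_B$ is
not empty. The set $R$ is admissible. For any unit $u\in V_B^R$ the state
$u\otimes w_C$ is therefore coherent, and so $u$ is a CS of $G$. Thus
$u\otimes u$ lies in the Cartan component of $\cH_B\otimes\cH_B$. By its
weights, it lies in $U(\fr l_R)(w_B\otimes w_B)$. Let $L'$ be the compact
semisimple group belonging to $R$. It is locally faithful on $V_B^R$, so
the case of equal supports applies to it and shows that $u$ is a CS of
$L'$. Hence $L'$ is transitive on the rays of $V_B^R$. By the
classification of groups transitive on spheres \cite{MS}, the only such
linear groups are SU($n$) and Sp($2n$) in their defining representations.
This proves (II).

The conclusion of Ref.~\cite{BMR} is therefore correct for spins, for the
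discrete series of SU(1,1), and whenever the two supports agree. A simple
exception is the SU(3) splitting
\begin{equation}
{\bf 15}\subset{\bf 6}\otimes\bar{\bf 3}.
\end{equation}
Here $u$ is a symmetric $3\times3$ matrix, $v$ is a covector, and
$u\otimes v$ lies in ${\bf 15}$ exactly when $uv=0$. The CS have
$\operatorname{rank}u=1$, but matrices of rank two give Bell states as
well \cite{comment:gap}.

The subsystems were assumed irreducible. We next show that this is forced
by the existence of a Bell state.

\medskip
(III) \emph{Let $u$ and $v$ be unit vectors in arbitrary unitary
representations of $G$, neither of them fixed by a simple factor of $G$.
If $u\otimes v$ generates an irreducible representation, then so do $u$
and $v$, and {\rm (I)} applies to them.}
\medskip

Put $\varphi_B(g)=\langle u|T_B(g)|u\rangle$ and define $\varphi_C$
similarly. The hypothesis says that the positive definite function
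$\varphi_A=\varphi_B\varphi_C$ is pure, that is, extreme among normalized
positive definite functions. Decompose $\varphi_B$ and $\varphi_C$ as
averages of pure functions $\varphi_x$ and $\chi_y$ \cite{Dixmier}. Since
$\varphi_A$ is extreme, $\varphi_x\chi_y=\varphi_A$ for almost every pair
$(x,y)$. On the neighborhood of the identity where $\varphi_A\ne0$,
almost all $\varphi_x$ therefore agree with one another, and hence with
$\varphi_B$. Likewise almost all $\chi_y$ agree there with $\varphi_C$.

It follows that the irreducible representations defined by $\varphi_x$
and $\chi_y$ are locally faithful, so (I) applies to them. The vectors in
(\ref{bell}) are analytic, and thus $\varphi_x$ and $\chi_y$ are real
analytic. Their agreement near the identity extends to all of $G$. Hence
$\varphi_B$ and $\varphi_C$ are pure, which proves (III).

Statements (I) and (III) together describe all factorizations of a pure
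positive definite function on a simple Lie group. In particular, a pure
function that does not come from a lowest-weight representation is never
a product of two nonconstant positive definite functions.

Finally we ask how strongly the other states violate Bell's inequality.
Let $G$ be compact and let $\cH_A$ be the Cartan component. From now on
we normalize the invariant scalar product so that the short roots of each
simple factor have squared length 2. The Casimir eigenvalue of $A$ is
then
\[
c_A=(\Lambda_A,\Lambda_A+2\rho)\ge2 ,
\]
where $\rho$ is half the sum of the positive roots. For a unit vector
$\psi$, let $\beta(\psi)$ be its largest CHSH value \cite{CHSH} over local
observables with outcomes $\pm1$. Let $d(\psi)$ be its trace distance
from the set of Bell states,
\[
d(\psi)=\min_{\phi\ {\rm Bell}}\sqrt{1-|\langle\phi|\psi\rangle|^2}.
\]

\medskip
(IV) \emph{For a compact group of rank $r$ and every unit
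$\psi\in\cH_A$,}
\begin{equation}
\frac{d(\psi)^4}{34\,r^3c_A}\le\beta(\psi)-2\le4\,d(\psi)^2 .
\label{robust}
\end{equation}
\emph{If $\sigma_B=\sigma_C$, the lower bound can be replaced by
$d(\psi)^2/(6c_A)$. In general the exponent $4$ cannot be lowered, even
if the constant is allowed to depend on the splitting.}
\medskip

Let $p_1\ge p_2\ge\cdots$ be the Schmidt weights of $\psi$, and put
$\epsilon=1-p_1$. We first show that
\begin{equation}
2(\sqrt2-1)\,\epsilon\le\beta(\psi)-2\le4\epsilon .
\label{chsh}
\end{equation}
A two-qubit vector with Schmidt weights $p\ge q$ has largest CHSH value
$2\sqrt{(p+q)^2+4pq}$ \cite{Gisin}. This lies between
$2(p+q)+4(\sqrt2-1)q$ and $2(p+q)+4q$. For the lower bound in
(\ref{chsh}) we pair consecutive Schmidt vectors, as Gisin and Peres do,
and choose optimal observables in each block. It remains to note that
$\sum_kp_{2k}\ge\epsilon/2$.

For the upper bound, Jordan's lemma brings the two observables of each
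party to blocks of size at most two. Let $q_{kl}$ be the weight of $\psi$
in a pair of blocks. Let $1-\epsilon_{kl}$ be the largest Schmidt weight
of its normalized component there. The CHSH value is at most
$2+4\sum q_{kl}\epsilon_{kl}$. The Cauchy--Schwarz inequality, applied to
the overlap of $\psi$ with a product state, gives
$1-\epsilon\le\sum q_{kl}(1-\epsilon_{kl})$. This proves (\ref{chsh}).
Since $\epsilon\le d(\psi)^2$, it also proves the upper bound in
(\ref{robust}).

Now let $u\otimes v$ be the leading Schmidt term of $\psi$, normalized.
With orthonormal Hermitian generators $X_a$, define the vector $m(u)$
with components $-\langle u|X_a|u\rangle$. The operator $c_A-{\cal C}$
vanishes on $\cH_A$ and is at most $c_A$. Since
$\|(1-P)u\otimes v\|^2\le\epsilon$, we have
\begin{equation}
\delta\equiv(\Lambda_B,\Lambda_C)-(m(u),m(v))
=\tfrac12\langle c_A-{\cal C}\rangle\le\tfrac12c_A\epsilon ,
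\label{delta}
\end{equation}
where the mean is taken in $u\otimes v$.

Acting with $G$, we may assume that $m(v)$ lies in the dominant chamber
of $\fr h$. Let $a_i$ and $b_i$ be the mean values of the integers $n_i$
of (\ref{weights}) in $u$ and $v$. Then
$m(v)=\Lambda_C-\sum b_i\alpha_i$, and the projection of $m(u)$ on
$\fr h$ is $\Lambda_B-\sum a_i\alpha_i$. Hence
$\delta=\sum a_i(\alpha_i,m(v))+\sum b_i(\alpha_i,\Lambda_B)$. With
$x_i=(m(v),\alpha_i^\vee)\ge0$, we obtain
\begin{align}
\delta&\ge\sum_ia_ix_i+\sum_{i\in\sigma_B}b_i ,
\label{budget}\\
x_i&\ge\Lambda_C(\alpha_i^\vee)-2b_i+\sum_{j\sim i}b_j ,
\label{laplace}
\end{align}
where $j\sim i$ denotes adjacent nodes. For an admissible set
$S=\Pi\setminus D$, the weight of $u$ outside $V_B^S$ is at most
$\sum_{i\in D}a_i$, and similarly for $v$. Thus
\begin{equation}
d(u\otimes v)^2\le\sum_{i\in D}(a_i+b_i).
\label{cut}
\end{equation}

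We must find a good set $D$. Choose $\tau>0$ with
\[
\delta\le\tau<\frac{2}{(r+1)(r+2)} .
\]
Among the nodes with $x_i<\tau$, let $I$ be the union of the connected
components that meet $\sigma_B$. Let $D$ consist of the nodes outside $I$
that lie in $\sigma_B$ or are adjacent to $I$. Then $x_i\ge\tau$ on $D$.

Each node of $I\cup D$ is the end of a path of $k\le r$ distinct nodes
that starts in $\sigma_B$ and lies in $I$, except possibly for its last
node. Let $y_1,\dots,y_k$ be the values of $b_i$ along the path, and set
$y_0=0$. By (\ref{budget}), $y_1\le\tau$. By (\ref{laplace}),
$y_{t+1}-2y_t+y_{t-1}\le\tau$ for $1\le t<k$. Therefore
\begin{equation}
y_k-y_{k-1}\le k\tau,\qquad y_k\le\tfrac12k(k+1)\tau .
\label{growth}
\end{equation}
If the last node were in $I\cap\sigma_C$, then (\ref{laplace}) would give
\[
1<\tau+2y_k-y_{k-1}\le\tfrac12(k+1)(k+2)\tau<1 .
\]
So $I$ does not meet $\sigma_C$. Every component of $S=\Pi\setminus D$
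that meets $\sigma_B$ lies in $I$, and hence $S$ is admissible.

Equations (\ref{budget}), (\ref{cut}), and (\ref{growth}) now give
\[
d(u\otimes v)^2\le\delta/\tau+r^3\tau .
\]
If $0<9r^3\delta<1$, we may take $\tau=\sqrt{\delta/r^3}$. If $\delta=0$,
we let $\tau\to0$. In both cases
\[
d(u\otimes v)^4\le9r^3\delta ,
\]
and this bound is trivial when $9r^3\delta\ge1$. The triangle inequality
and (\ref{delta}) yield
\[
d(\psi)\le\sqrt\epsilon+\bigl(\tfrac92r^3c_A\epsilon\bigr)^{1/4}
\le(28\,r^3c_A\epsilon)^{1/4}.
\]
Combined with (\ref{chsh}), this proves (\ref{robust}).

If $\sigma_B=\sigma_C$, we take $D=\sigma_B$ instead. For
$\delta\le\frac14$, Eqs.~(\ref{budget}) and (\ref{laplace}) give
$x_i\ge\frac12$ on $D$, so that $d(u\otimes v)^2\le2\delta$. Thus
$d(u\otimes v)^2\le4\delta$ in all cases. It follows that
$d(\psi)^2\le\frac92c_A\epsilon$, and (\ref{chsh}) gives the stated
quadratic bound.

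To see that the fourth power is needed, consider the SU(3) splitting
${\bf 27}\subset{\bf 6}\otimes\bar{\bf 6}$. Both $u$ and $v$ are now
symmetric matrices, and $\cH_A$ is the kernel of the linear map
$u\otimes v\mapsto uv$. In a Bell state $uv=0$, so one of the two
matrices has rank one. Take
\[
u_t\propto\operatorname{diag}(1,t,0),\qquad
v_t\propto\operatorname{diag}(0,t,1),
\]
with small $t>0$. Each is at trace distance $t/\sqrt{1+t^2}$ from the
matrices of rank one, while $u_tv_t=O(t^2)$. The normalized projection
$\psi_t$ of $u_t\otimes v_t$ on $\cH_A$ thus has
$d(\psi_t)\ge t-O(t^2)$ and $\epsilon=O(t^4)$. By (\ref{chsh}),
$\beta(\psi_t)-2=O(t^4)$. This completes the proof of (IV).

In conclusion, we have determined the Bell states for every splitting of
a system with semisimple Lie group symmetry into two subsystems of the
same symmetry. The lowest-weight structure that Ref.~\cite{BMR} took as
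an assumption follows from the existence of a single Bell state. Every
Bell state is a group translate of a vector in a finite-dimensional
multiplet built on the ground state, and the Dynkin labels decide whether
all these states are coherent. Semisimplicity cannot simply be dropped
\cite{comment:jacobi}. The quantitative bounds were obtained only for
compact groups, and we do not claim that their constants are optimal.

\begin{thebibliography}{99}
\bibitem{comment:gap} The uniqueness argument of Ref.~\cite{BMR} passes
from an equality of states to a functional equation in the raising
operators. This ignores the relations that these operators satisfy on the
lowest-weight vectors. In the example, one simple raising operator
annihilates $w_C$ but not $w_B$, and any polynomial in it takes
$w_B\otimes w_C$ to a product vector.
\end{thebibliography}

\end{document}
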